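\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vn}{\varnothing}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\var}{\overline{\operatorname{var}}}

\begin{document}

\title{\Large\bf Total positivity for discrete and ordinary Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spaces of polynomials and quasi-exponentials whose discrete
Wronskian has real zeros at mutual distance at least one. Such spaces are
real by a theorem of E.~Mukhin, V.~Tarasov and A.~Varchenko. We prove that,
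for bases at least one, they are totally nonnegative with respect to the
Newton expansion. The bound on the distance is best possible, and the
positivity theorem of S.~Karp and K.~Purbhoo for ordinary Wronskians is a
limiting case. The proof rests on a manifestly positive formula for transfer
matrices of the XXX spin chain. We also answer a problem of Karp and Purbhoo
by extending the Aissen--Schoenberg--Whitney theorem to Wronskians: explicit
inequalities in the Pl\"ucker coordinates characterize the spaces whose
Wronskian has only real nonpositive zeros. The same construction extends
Schoenberg's theorem on zero-free sectors, as asked by Karp.
\end{abstract}

\section{Introduction}

Let $V$ be an $N$-dimensional complex vector space of functions of $u$ with a
basis of {\it quasi-exponentials}
\[
f_i(u)=Q_i^u\,p_i(u),\qquad p_i\in\CC[u],\qquad i=1,\dots,N.
\]
Throughout the paper the {\it bases} $Q_i$ are real numbers with
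$Q_i\geqslant 1$. They need not be distinct, and spaces of polynomials
correspond to $Q_1=\dots=Q_N=1$. Put $\nabla f(u)=f(u)-f(u-1)$. To each
partition $\la$ with at most $N$ parts we attach the polynomial
\begin{equation}\label{minors}
\Delta_\la(u)=C\,(Q_1\cdots Q_N)^{-u}
\det\big[\nabla^{\la_j+N-j}f_i(u)\big]_{i,j=1}^N,
\end{equation}
where the constant $C$ is fixed by requiring that
\[
\Delta_\vn(u)=(u-z_1)\cdots(u-z_n)
\]
be monic. These polynomials depend only on $V$. We call $\Delta_\vn$ the
{\it discrete Wronskian} of $V$. The numbers $\Delta_\la(t)$ are the
Pl\"ucker coordinates of $V$ with respect to the Newton expansion
\begin{equation}\label{newton}
f(t+a)=\sum_{k\geqslant0}\nabla^kf(t)\,\frac{(a)_k}{k!},
\qquad (a)_k=a(a+1)\cdots(a+k-1).
\end{equation}
A space is {\it totally nonnegative} with respect to a given expansion if its
Pl\"ucker coordinates are nonnegative after multiplication by a common
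nonzero scalar.

For the ordinary Wronskian $\Wr(V)$, the relation between real zeros and
positivity is well understood in one direction. The conjecture of B.~and
M.~Shapiro, proved by Mukhin, Tarasov and Varchenko~\cite{mtv:sh}, says that
a space of polynomials is real if $\Wr(V)$ has only real zeros. Karp and
Purbhoo~\cite{kp} showed that it is totally nonnegative with respect to the
Taylor expansion at any point to the right of the zeros. Karp, Mukhin and
Tarasov~\cite{kmt} extended this to quasi-exponentials. For the discrete
Wronskian, reality was proved in \cite[Theorem~2.1]{mtv:re} under the
assumption that the $z_k$ are real and $|z_k-z_l|\geqslant1$ for $k\ne l$.
To our knowledge, the corresponding positivity question has remained open.

Our main theorem (Theorem~\ref{thm:main}) settles it. Under the same
assumption, all $\Delta_\la(t)$ are nonnegative as soon as
$t\geqslant z_1,\dots,z_n$. If $V$ consists of polynomials and the distances
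exceed $N-1$, then the zeros impose secant conditions along disjoint
intervals, and \cite{kp} gives the weaker conclusion that the Taylor minors
are nonnegative. In our setting these intervals may overlap. As applications
we bound the number of real zeros of the functions in $V$ and recover the
theorem of \cite{kp} by letting the step tend to zero.

Our second result concerns the converse direction for ordinary Wronskians.
Aissen, Schoenberg and Whitney~\cite{asw} proved that a monic polynomial
$\sum a_ku^k$ has only real nonpositive zeros if and only if all minors of
the Toeplitz matrix $[a_{i-j}]$ are nonnegative. Schoenberg~\cite{s} found
the zero-free sector implied by the minors of order at most $m$. The
extension of the first theorem to Wronskians was posed as
\cite[Problem~5.26]{kp}. Karp~\cite{k} extended the second for $m=1$ and
posed the case $m\geqslant2$ as \cite[Problem~4.3]{k}. He pointed out that
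applying the classical statement to the polynomial $\Wr(V)$ is not a
satisfactory answer, because its case $m=1$ does not recover the total
nonnegativity of $V$. In Section~\ref{sec:asw} we construct a chain of spaces
\[
V=V^{(1)}\subset V^{(2)}\subset\cdots
\]
which for $N=1$ is spanned by the successive columns of the Toeplitz matrix.
Theorem~\ref{thm:asw} answers both problems in terms of this chain. That
section uses only Corollary~\ref{cor:kp} from the earlier ones.

The plan of the proof of the main theorem comes from
\cite{kp,kmt,mtv:re}: the Pl\"ucker coordinates are realized as eigenvalues
of operators which are positive for a suitable Hermitian form. We use the
$R$-matrix form of \cite{mtv:re} and the partial trace argument of
\cite{kmt}. The new ingredient is Lemma~\ref{lem:exp}, which writes a
transfer matrix as a sum over subsets, each summand being positive on its
own. The relation between eigenvalues and spaces is known in several forms
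\cite{mtv:sym,mtv:ya}. We derive the version needed here, with arbitrary
coincidences among the bases, from the Cherednik--Bazhanov--Reshetikhin
formula.

\section{Positivity theorem}

We keep the notation \eqref{minors}. The coefficients of the $p_i$ are not
assumed to be real.

\begin{thm}\label{thm:main}
Suppose that the zeros $z_1,\dots,z_n$ of the discrete Wronskian of $V$ are
real and that $|z_k-z_l|\geqslant1$ for $k\ne l$. Let $t$ be a real number
with $t\geqslant z_k$ for all $k$. Then, for every $\la$, the polynomial
$\Delta_\la(t+v)$ in $v$ has nonnegative real coefficients.
\end{thm}

In particular, $V$ is totally nonnegative with respect to \eqref{newton}.
Moreover, each $\Delta_\la$ is either identically zero or strictly positive
to the right of the zeros $z_k$.

\begin{example}
The bounds are sharp already for $N=1$. If $V$ is spanned by $u(u+\delta)$
with $0\leqslant\delta<1$, then $\Delta_{(1)}(0)=\delta-1<0$ while
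$\Delta_{(2)}(0)=2$. If $V$ is spanned by $u$, then $\Delta_\vn(t)=t$ and
$\Delta_{(1)}(t)=1$. If $V$ is spanned by $Q^u$, then
$\Delta_{(1)}=1-Q^{-1}$, which would be negative for $0<Q<1$.
\end{example}

\begin{example}
Let $V$ be spanned by $u+a$ and $(u)_3/6+b\,(u)_2/2-d$. For
$\la=\vn,(1),(2),(1,1),(2,1)$ the values $\Delta_\la(0)$ are
\[
3d,\qquad 3ab,\qquad 3a,\qquad 3b,\qquad 3,
\]
and $\nabla\Delta_\vn(u)=3(u+a-1)(u+b)$. Suppose that
$z_1<z_2<z_3\leqslant0$ have gaps at least one. Then $d\geqslant0$, and
$\nabla\Delta_\vn$ has a zero in each of $[z_1+1,z_2]$ and $[z_2+1,z_3]$.
So $a\geqslant1$ and $b\geqslant0$, in agreement with the theorem.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are five lemmas. The first two produce operators with nonnegative
spectrum, and the other three place the $\Delta_\la$ in that spectrum.

Let $\pi$ be a polynomial representation of $GL_N$. We work in the algebra
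$\End(\CC^N)^{\otimes n}\otimes\End\pi$ and write $P_{ij}$ for the
transposition of the $i$-th and $j$-th copies of $\CC^N$. For
$K\subseteq[n]=\{1,\dots,n\}$ let $A_K$ be the element which acts in $\pi$
and in the copies labelled by $K$, and satisfies
\begin{equation}\label{AK}
\tr_K\Big(A_K\bigotimes_{k\in K}Y_k\Big)=
\Big(\prod_{k\in K}\partial_{\ve_k}\Big)\,
\pi\Big(1-\sum_{k\in K}\ve_kY_k\Big)\Big|_{\ve=0}
\end{equation}
for all $N\times N$ matrices $Y_k$. Thus $A_\vn=1$ and, for a singleton,
\[
A_k=-\sum_{a,b}e^{(k)}_{ab}\otimes d\pi(e_{ba}).
\]
Conjugation by a permutation $\sigma$ takes $A_K$ to $A_{\sigma(K)}$.
If $1\notin J$, then
\begin{equation}\label{wick}
A_1A_J=A_{J\cup\{1\}}-A_J\sum_{k\in J}P_{1k}.
\end{equation}
To see this, apply $\pi$ to
\[
(1-\ve_1Y_1)\Big(1-\sum_{k\in J}\ve_kY_k\Big)
=1-\ve_1Y_1-\sum_{k\in J}\ve_k(Y_k-\ve_1Y_1Y_k),
\]
differentiate, and use
$\tr\big((1\otimes X)P_{1k}(Y_1\otimes Y_k)\big)=\tr(XY_1Y_k)$.
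This is the normal ordering rule familiar from the higher Capelli
identities~\cite{o}.

Let $w_1,\dots,w_n$ be indeterminates. The normalized Yang $R$-matrices
\[
R_{ij}=\frac{w_i-w_j-P_{ij}}{w_i-w_j-1}
\]
satisfy $R_{ij}R_{ji}=1$ and $R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij}$.
Let $\alpha$ and $\beta$ be two orderings of a subset of $[n]$, written as
words. Transform $\alpha$ into $\beta$ by interchanging adjacent letters,
and multiply on the left by $R_{ij}$ at each step $ij\to ji$. By the above
relations, the resulting product $R(\beta,\alpha)$ does not depend on the
steps chosen, and $R(\gamma,\beta)R(\beta,\alpha)=R(\gamma,\alpha)$.
Let $e$ be the word $12\cdots n$. For disjoint sets $I$ and $K$ put
\[
c_{I,K}=\prod_{i\in I}w_i\prod_{i\in I,\ k\in K}\Big(1-\frac1{w_i-w_k}\Big).
\]

\begin{lem}\label{lem:exp}
We have
\begin{equation}\label{exp}
(w_1+A_1)\cdots(w_n+A_n)=\sum_{I\sqcup K=[n]}c_{I,K}\,R(e,IK)\,A_K\,R(KI,e).
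\end{equation}
In each summand $I$ and $K$ are given any orderings, and $IK$ and $KI$
denote the concatenated words.
\end{lem}

\begin{proof}
The orderings are immaterial because $A_K$ commutes with the permutations of
$I$ and of $K$. We use induction on $n$, starting from the trivial case
$n=0$, and view both sides as rational functions of $w_1$.

Let $e'=2\cdots n$ and $H\sqcup J=\{2,\dots,n\}$. The summands with
$(I,K)=(1H,J)$ and $(I,K)=(H,1J)$ add up to
$c_{H,J}\,R(e',HJ)\,X\,R(JH,e')$, where
\[
X=w_1A_J\prod_{k\in J}\Big(1-\frac{P_{1k}}{w_1-w_k}\Big)
+\prod_{i\in H}\Big(1-\frac{P_{1i}}{w_i-w_1}\Big)A_{J\cup\{1\}}
\]
with suitably ordered products. As $w_1\to\infty$, relation \eqref{wick}
gives
\[
X=w_1A_J-A_J\sum_{k\in J}P_{1k}+A_{J\cup\{1\}}+O(w_1^{-1})
=(w_1+A_1)A_J+O(w_1^{-1}).
\]
The factor $w_1+A_1$ commutes with $R(e',HJ)$. By the induction hypothesis,
the two sides of \eqref{exp} therefore differ by $O(w_1^{-1})$. The formula
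for $X$ also shows that the only possible poles are simple poles at
$w_1=w_j$. It remains to check that they cancel.

Fix $j$, and let a tilde denote the interchange of the letters $1$ and $j$.
All $R(\beta,\alpha)$ are regular at $w_1=w_j$. We claim that at this point
$R(\tilde\alpha,\alpha)=P_{1j}$ for every ordering $\alpha$ of $[n]$. This is
clear for an ordering $\beta$ in which $1$ and $j$ are adjacent. For any
$\alpha$ we have $R(\tilde\alpha,\tilde\beta)=P_{1j}R(\alpha,\beta)P_{1j}$ at
$w_1=w_j$, and so
\[
R(\tilde\alpha,\alpha)=R(\tilde\alpha,\tilde\beta)\,P_{1j}\,R(\beta,\alpha)
=P_{1j}.
\]
Since $A_{\tilde K}=P_{1j}A_KP_{1j}$, the operator $R(e,IK)A_KR(KI,e)$ takes
the same value at $w_1=w_j$ for $(I,K)$ and for $(\tilde I,\tilde K)$. The
coefficient $c_{I,K}$ has a pole there only if exactly one of $1$ and $j$
lies in $K$. In that case $c_{I,K}$ and $c_{\tilde I,\tilde K}$ have opposite
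residues.
\end{proof}

Put $g_i=Q_i^{-1}$ and $g=\operatorname{diag}(g_1,\dots,g_N)$. From now on
$w_k=u-z_k$, so that the $R$-matrices do not depend on $u$. For the moment
the $z_k$ are arbitrary complex numbers. We identify symmetric polynomials
$\phi(x_1,\dots,x_N)$ with conjugation invariant polynomials on matrices.
Define the {\it transfer matrices} $T_\phi(u)\in\End(\CC^N)^{\otimes n}$ by
linearity in $\phi$ and by
\[
T_{s_\la}(u)=\tr_{\pi}\big(\pi(g)(w_1+A_1)\cdots(w_n+A_n)\big),
\]
where $\pi$ is the irreducible representation whose character is the Schur
polynomial $s_\la$. They are polynomials in $u,z_1,\dots,z_n$. Whenever
$z_k-z_l\ne0,\pm1$ for $k\ne l$, Lemma~\ref{lem:exp} gives
\begin{equation}\label{Texp}
T_\phi(u)=\sum_{I\sqcup K=[n]}c_{I,K}\,R(e,IK)\,B_K(\phi)\,R(KI,e),
\end{equation}
where $B_K(\phi)$ acts in the copies labelled by $K$ and
\begin{equation}\label{BK}
\tr_K\Big(B_K(\phi)\bigotimes_{k\in K}Y_k\Big)=
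\Big(\prod_{k\in K}\partial_{\ve_k}\Big)\,
\phi\Big(g-\sum_{k\in K}\ve_k\,gY_k\Big)\Big|_{\ve=0}.
\end{equation}

\begin{lem}\label{lem:pos}
Let $z_1,\dots,z_n$ and $t$ be as in Theorem~\ref{thm:main}, and let
$\phi=s_\la(1-x_1,\dots,1-x_N)$. For every $r\geqslant0$, all eigenvalues of
$\partial_u^rT_\phi(t)$ are real and nonnegative.
\end{lem}

\begin{proof}
By continuity of the spectrum we may assume that $|z_k-z_l|>1$ for $k\ne l$.
Then $\partial_u^rc_{I,K}\geqslant0$ at $u=t$.

We first show, following \cite{kmt}, that $B_K(\phi)$ is positive
semidefinite for the standard Hermitian product. Put $h=1-g$, $d=|\la|$ and
$k=|K|$. Let $\chi^\la$ be the irreducible character of $\mathfrak S_d$, and
let $\Pi$ be the orthogonal projector onto the corresponding isotypic
component of $(\CC^N)^{\otimes d}$. By Schur--Weyl duality,
$s_\la(Y)=\tr(\Pi\,Y^{\otimes d})/\chi^\la(1)$. Hence $B_K(\phi)=0$ for
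$k>d$, and otherwise
\begin{equation}\label{ptr}
B_K(\phi)=\frac{d!}{(d-k)!\,\chi^\la(1)}\,Z\,g^{\otimes k},\qquad
Z=\tr_{k+1,\dots,d}\big(\Pi\,(1^{\otimes k}\otimes h^{\otimes(d-k)})\big).
\end{equation}
As $h\geqslant0$, we can write $Z$ as the partial trace of $Y\Pi Y$ with
$Y=1^{\otimes k}\otimes(h^{1/2})^{\otimes(d-k)}$. So $Z$ is positive
semidefinite. It commutes with the positive operator $g^{\otimes k}$, because
$g^{\otimes d}$ commutes with $\Pi$ and $g$ commutes with $h$. This proves
the claim.

Write $\bar\alpha$ for the reversal of a word $\alpha$. The $R_{ij}$ are
Hermitian, so that $R(\beta,\alpha)^*=R(\bar\alpha,\bar\beta)$. In
particular, $S_\alpha=R(\bar\alpha,\alpha)$ is Hermitian. If all $z_k$ are
multiplied by a factor growing from $1$ to $\infty$, then $S_\alpha$ stays
invertible and tends to the identity. Therefore $S_\alpha$ is positive
definite. Furthermore,
\[
S_e\,R(e,IK)=R(\bar e,IK)=R(\bar e,\bar I\bar K)\,S_IS_K=R(KI,e)^*\,S_IS_K.
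\]
So \eqref{Texp} yields
\[
S_e\,\partial_u^rT_\phi(u)=\sum_{I\sqcup K=[n]}(\partial_u^rc_{I,K})\;
R(KI,e)^*\,\big(S_IS_KB_K(\phi)\big)\,R(KI,e).
\]
The operators $S_I$, $S_K$ and $B_K(\phi)$ commute with each other, so every
summand is positive semidefinite at $u=t$. Since $S_e$ is positive definite,
$\partial_u^rT_\phi(t)$ is similar to a positive semidefinite operator.
\end{proof}

We now turn to the spaces. Let $\gamma_1,\gamma_2,\dots$ be the distinct
numbers among the $g_i$, with multiplicities $N_1,N_2,\dots$. They divide the
indices $1,\dots,N$ into blocks. A space with the given bases has the form
$V=\bigoplus_a\gamma_a^{-u}V_a$, where $V_a$ is an $N_a$-dimensional space of
polynomials. The degrees occurring in $V_a$ are $\nu^a_j+N_a-j$ for a
partition $\nu^a$ with at most $N_a$ parts. We call $\nu=(\nu^a)$ the
{\it type} of $V$ and put $|\nu|=\sum_a|\nu^a|$. Choosing the monic reduced
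echelon basis in each $V_a$ identifies the set $\Omega_\nu$ of spaces of type
$\nu$ with $\CC^{|\nu|}$. We use these bases below.

Introduce local coordinates by $x_i=g_ie^{y_i}$. For a type $\kappa$ let
$s_\kappa(y)$ be the product over $a$ of the Schur polynomials $s_{\kappa^a}$
in the variables $y_i$ of the $a$-th block. There is a symmetric polynomial
$\phi_\kappa(x)$ such that
\[
\phi_\kappa=s_\kappa(y)+\text{terms of higher degree in }y.
\]
Indeed, take a polynomial with this expansion at $(g_1,\dots,g_N)$ which
vanishes to order greater than $|\kappa|$ at the other points of the
$\mathfrak S_N$-orbit, then symmetrize and rescale it.

Put $\delta(x)=\prod_{i<j}(x_j-x_i)$. For a symmetric polynomial $\phi$ set
\begin{equation}\label{tau}
\tau^V_\phi(u)=C\,\prod_{i=1}^Np_i(u-\partial_{y_i})\,
(\delta\phi)\Big|_{y=0},
\end{equation}
with $C$ as in \eqref{minors}. Since
$f_i(u-l)=g_i^{-u}\,p_i(u-\partial_{y_i})\,x_i^l\big|_{y=0}$, we have
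\begin{equation}\label{taudelta}
\Delta_\la=\tau^V_\phi\qquad\text{for}\quad\phi=s_\la(1-x_1,\dots,1-x_N).
\end{equation}

\begin{lem}\label{lem:cell}
For $V\in\Omega_\nu$, the discrete Wronskian has degree $|\nu|$, and the
constant $C$ depends only on $\nu$ and $g$. If $|\kappa|=|\nu|$ and
$\kappa\ne\nu$, then $\tau^V_{\phi_\kappa}=0$.
\end{lem}

\begin{proof}
The function $\delta$ is the product of the Vandermonde determinants in the
$y$-variables of the blocks and an analytic function $U(y)$. This function is
symmetric in each block, and $U(0)\ne0$. Expand
$U\phi=\sum_\rho b_\rho\,s_\rho(y)$. By the bialternant formula,
\[
C^{-1}\tau^V_\phi(u)=\sum_\rho\pm\,b_\rho\prod_a
\det\big[\partial_u^{\rho^a_j+N_a-j}p_i(u)\big],
\]
where $i$ runs over the $a$-th block and the signs do not depend on $V$. The
product of determinants vanishes unless $\rho^a\subseteq\nu^a$ for all $a$,
and its degree is at most $|\nu|-|\rho|$. For $\rho=\vn$ it is the product of
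the ordinary Wronskians of the $V_a$. This has degree exactly $|\nu|$, and
its leading coefficient depends only on $\nu$. Taking $\phi=1$ gives the
first assertion. For $\phi=\phi_\kappa$, the only nonzero $b_\rho$ with
$|\rho|\leqslant|\nu|$ is $b_\kappa$, which gives the second.
\end{proof}

We need one result from the theory of the XXX chain. The operators
$T_\phi(u)$ commute for all $\phi$ and $u$, and they satisfy the
{\it Cherednik--Bazhanov--Reshetikhin formula}
\begin{equation}\label{cbr}
T_{s_\la}(u)\prod_{j=1}^{N-1}T_1(u+j)=
\det\big[T_{s_{(\la_i-i+j)}}(u+j-1)\big]_{i,j=1}^N.
\end{equation}
Here $T_1(u)=\prod_k(u-z_k)$ corresponds to $\phi=1$, and $s_{(l)}=0$ for
$l<0$. The formula originates in \cite{c,br}. For the twisted chain
considered here see \cite{kv,akltz}; our spectral parameter has the opposite
sign to that of \cite{akltz}.

\begin{lem}\label{lem:eig}
Let $|\nu|=n$ and let $z_1,\dots,z_n$ be any complex numbers. There exist a
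space $V\in\Omega_\nu$ and a common eigenvector of the transfer matrices on
which each $T_\phi(u)$ acts by $\tau^V_\phi(u)$. In particular, the discrete
Wronskian of $V$ is $\prod_k(u-z_k)$.
\end{lem}

\begin{proof}
In the representation with character $s_\la$, the trace of $w_k+A_k$ over the
$k$-th copy of $\CC^N$ is the scalar $Nw_k-|\la|$. Hence
\[
\tr T_\phi(u)=\prod_{k=1}^n(Nw_k-\partial_\ve)\,\phi(e^\ve g)\Big|_{\ve=0}.
\]
For $\phi=\phi_\nu$ this equals $(-1)^nn!\,s_\nu(1,\dots,1)\ne0$. So there is
a common eigenvector whose eigenvalues $\theta_\phi(u)$ satisfy
$\theta_{\phi_\nu}(0)\ne0$. These eigenvalues are linear in $\phi$ and
polynomial in $u$.

Choose $u_0$ with $T_1(u_0+j)\ne0$ for $j=0,\dots,N-1$. Define linear
functionals $\mu_1,\dots,\mu_N$ on polynomials in one variable $x$ by
\[
\mu_j(x^l)=\theta_{s_{(l-N+j)}}(u_0+j-1).
\]
Formula \eqref{cbr} says that
\begin{equation}\label{dec}
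\theta_\phi(u_0)=C'\,(\mu_1\otimes\dots\otimes\mu_N)(\delta\phi)
\end{equation}
for all $\phi$, with a constant $C'\ne0$. The case $\phi=1$ shows that the
$\mu_j$ are linearly independent. Let $M$ be their span and put
$\omega=\mu_1\wedge\dots\wedge\mu_N$.

Let $\mm$ be the ideal of symmetric polynomials vanishing at $g$. If
$\phi\in\mm^{n+1}$, then $T_\phi=0$. This follows from \eqref{Texp} and
\eqref{BK} for generic $z_k$, and hence holds for all $z_k$. Put
$q(x)=\prod_i(x-g_i)$. Since $\prod_i(x_1-x_i)=0$, the polynomial $q(x_1)$
belongs to $\mm\,\CC[x_1,\dots,x_N]$. So the antisymmetrization of any
multiple of $q(x_1)^{n+1}$ lies in $\delta\,\mm^{n+1}$. By \eqref{dec},
\[
\omega(q^{n+1}b_1\wedge b_2\wedge\dots\wedge b_N)=0
\]
for all $b_1,\dots,b_N\in\CC[x]$. As the $\mu_j$ are independent, they all
vanish on the multiples of $q^{n+1}$. Thus
\[
M\subseteq\bigoplus_aE_a^*,\qquad E_a=\CC[x]/(x-\gamma_a)^{(n+1)N_a}.
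\]

Let $\eta_a\in\CC[x]$ represent the identity of $E_a$ and zero in the other
summands. Multiplication by $\eta_a(x_1)+\dots+\eta_a(x_N)$ is diagonalizable
on $\bigwedge^N(\bigoplus_bE_b)$, where it counts the factors from $E_a$.
This symmetric polynomial is congruent to $N_a$ modulo $\mm$, and $\omega$ is
annihilated by $\mm^{n+1}$. It follows that
$\omega\in\bigotimes_a\bigwedge^{N_a}E_a^*$. Since $M$ is spanned by the
contractions of $\omega$, it is the direct sum of the spaces $M\cap E_a^*$,
and their dimensions are $N_a$.

Consequently, $M$ has a basis of functionals
$x^l\mapsto g_i^l\,p_i(u_0-l)$ for some polynomials $p_i$. Let $V$ be spanned
by the $g_i^{-u}p_i(u)$. By \eqref{tau} and \eqref{dec},
$\tau^V_\phi(u_0)=C''\theta_\phi(u_0)$ for all $\phi$, with $C''\ne0$.
Multiplying $\phi$ by $x_1\cdots x_N$ has the same effect on $\tau^V_\phi(u)$
and on $T_\phi(u)$: it replaces $u$ by $u-1$ and contributes the factor
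$\det g$. So the last equality also holds at $u_0-1,u_0-2,\dots$, and
therefore identically in $u$. Both $\tau^V_1$ and $\theta_1$ are monic,
whence $C''=1$. Finally, $\deg\tau^V_1=n$ and $\tau^V_{\phi_\nu}\ne0$, so $V$
has type $\nu$ by Lemma~\ref{lem:cell}.
\end{proof}

\begin{lem}\label{lem:all}
Let $V$ be any space with discrete Wronskian $\prod_k(u-z_k)$. For all
$\phi$, $r\geqslant0$ and $t\in\CC$, the number $\partial_u^r\tau^V_\phi(t)$
is an eigenvalue of $\partial_u^rT_\phi(t)$.
\end{lem}

\begin{proof}
By relabelling, \eqref{exp} holds for any ordering $\alpha$ of the factors on
the left, with $\alpha$ in place of $e$ on the right. Reordering the factors
thus amounts to conjugation by $R(\alpha,e)$, which does not depend on $u$.
It follows that the characteristic polynomial of $\partial_u^rT_\phi(t)$ is
symmetric in $z_1,\dots,z_n$. So its coefficients are polynomials in the
coefficients of the discrete Wronskian.

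Let $\nu$ be the type of $V$. By Lemma~\ref{lem:cell} we have $|\nu|=n$, and
\[
\det\big(\partial_u^r\tau^V_\phi(t)-\partial_u^rT_\phi(t)\big)
\]
is a polynomial function of $V\in\Omega_\nu\cong\CC^n$. By
Lemma~\ref{lem:eig}, the discrete Wronskian maps the zero set of this
function onto the set of all monic polynomials of degree $n$. Hence the zero
set has dimension $n$, and the function vanishes identically.
\end{proof}

Combining \eqref{taudelta} with Lemmas~\ref{lem:pos} and \ref{lem:all}, we
obtain $\partial_u^r\Delta_\la(t)\geqslant0$ for all $r$, as required.
\end{proof}

For spaces of polynomials we have $g=1$ and $h=0$, so that \eqref{ptr}
vanishes unless $k=d$. The operators then come from the group algebra of
$\mathfrak S_n$.

\begin{cor}
Let $V$ be a space of polynomials with discrete Wronskian $\prod_k(u-z_k)$.
Then $\Delta_\la(u)$ is an eigenvalue of the operator
\[
\sum_{\substack{I\sqcup K=[n]\\ |K|=|\la|}}c_{I,K}\,R(e,IK)
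\Big(\sum_{\sigma\in\mathfrak S_K}\chi^\la(\sigma)\,\sigma\Big)R(KI,e),
\]
which depends polynomially on $u,z_1,\dots,z_n$. \qed
\end{cor}

The part of top degree in $u,z_1,\dots,z_n$ is obtained by replacing the
$R$-matrices by $1$ and $c_{I,K}$ by $\prod_{i\in I}(u-z_i)$. It is the
universal Pl\"ucker coordinate of \cite{kp}.

\section{Applications}

\subsection{Real zeros of the functions in $V$}

The discrete Wronskian involves only equally spaced points. Nevertheless, it
controls interpolation at arbitrary real points.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, a nonzero function in $V$
has at most $N-1$ distinct real zeros greater than all the $z_k$.
\end{cor}

\begin{proof}
Write $N$ such points as $t+a_j$, where $t$ is greater than all the $z_k$ and
$a_1>\dots>a_N>0$. The series $x^{-a}=\sum_k(a)_k(1-x)^k/k!$ converges near
each $g_i\in(0,1]$. Applying $g_i^{-t}p_i(t-\partial_{y_i})$ shows that
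\eqref{newton} holds on $V$ and converges absolutely. By the Cauchy--Binet
formula, $\det[f_i(t+a_j)]$ is a nonzero multiple of
\[
\sum_\la\Delta_\la(t)\det\Big[\frac{(a_j)_{l_i}}{l_i!}\Big],
\qquad l_i=\la_i+N-i.
\]
The determinants in this sum are positive. Indeed,
$(a)_l=\Gamma(a+l)/\Gamma(a)$ and
\[
\det\big[\Gamma(a_j+l_i)\big]=\int_{v_1>\dots>v_N>0}
\det[v_k^{a_j}]\,\det[v_k^{l_i}]\,\prod_ke^{-v_k}\frac{dv_k}{v_k}>0.
\]
All $\Delta_\la(t)$ are nonnegative and $\Delta_\vn(t)>0$. Hence
$\det[f_i(t+a_j)]\ne0$.
\end{proof}

\subsection{The limit of small step}

In the rest of the paper $V$ is a space of polynomials, and total
nonnegativity refers to the basis $1,u,u^2,\dots$. The next statement is the
theorem of Karp and Purbhoo~\cite{kp}. We show that it is contained in
Theorem~\ref{thm:main}.

\begin{cor}\label{cor:kp}
If $\Wr(V)$ has only real nonpositive zeros, then $V$ is totally nonnegative.
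\end{cor}

\begin{proof}
Let $V\in\Omega_\nu$, and let $0\geqslant z_1\geqslant\dots\geqslant z_n$ be
the zeros of $\Wr(V)$. Replace $\nabla$ in \eqref{minors} by the operator
$f\mapsto(f(u)-f(u-\ve))/\ve$. The resulting $\Delta^\ve_\la$ depend
polynomially on $\ve$ and on the point of $\Omega_\nu$. At $\ve=0$ they are
the corresponding determinants of derivatives. The ordinary Wronski map has
finite fibres~\cite{eh}. So the map $(V,\ve)\mapsto(\Delta^\ve_\vn,\ve)$
between spaces of dimension $n+1$ is open at $(V,0)$. Hence, as
$\ve\to0^+$, there are spaces $V_\ve\to V$ with
$\Delta^\ve_\vn=\prod_k(u-z_k+k\ve)$. After rescaling $u$,
Theorem~\ref{thm:main} gives $\Delta^\ve_\la(0)\geqslant0$ for these spaces.
Now pass to the limit.
\end{proof}

\section{An Aissen--Schoenberg--Whitney theorem for Wronskians}
\label{sec:asw}

Let $f_1,\dots,f_N$ be a basis of $V\subset\CC[u]$, and let $n$ be the degree
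of $W=\Wr(f_1,\dots,f_N)=\det[f_i^{(j-1)}]$. Write $f$ for the vector
$(f_1,\dots,f_N)$ and set
\[
G(u,v)=\det\big[f(v),f'(v),\dots,f^{(N-2)}(v),f(u)\big],\qquad
F_j(u)=\int_0^uG(u,v)\,v^j\,dv.
\]
For $m\geqslant1$ define
\[
V^{(m)}=\operatorname{span}\,(f_1,\dots,f_N,F_0,\dots,F_{m-2}),
\]
so that $V^{(1)}=V$. The coefficients of the $F_j$ are linear in the
Pl\"ucker coordinates of $V$. Therefore the maximal minors of the coefficient
matrix of this spanning set are forms of degree $m$ in those coordinates.

If $N=1$, then $F_j=u^{j+1}f_1/(j+1)$, and $V^{(m)}$ is spanned by the first
$m$ columns of the Toeplitz matrix of $f_1$. Normalize the lowest coefficient
of $f_1$ to be $1$. By the Jacobi--Trudi identity and the
Littlewood--Richardson rule, $V^{(m)}$ is then totally nonnegative exactly
when all Toeplitz minors of order at most $m$ are nonnegative. So the case
$N=1$ of the following theorem consists of the results of \cite{asw} and
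\cite{s} recalled in the Introduction.

\begin{thm}\label{thm:asw}
{\rm(i)} The Wronskian $W$ has only real nonpositive zeros if and only if
$V^{(m)}$ is totally nonnegative for every $m\geqslant1$.

{\rm(ii)} If $V^{(m)}$ is totally nonnegative, then every zero $\zeta\ne0$ of
$W$ satisfies
\[
|\arg\zeta|\geqslant\frac{m\,\pi}{n+N+m-2},
\]
where the argument is taken in $(-\pi,\pi]$.
\end{thm}

\begin{example}
Let $V$ be spanned by $u$ and $u^2-1$, so that $W=u^2+1$. Then
$6F_0=u^4+3u^2$ and $12F_1=u^5+2u^3$. The nonzero Pl\"ucker coordinates of
$V^{(2)}$ correspond to the sets of exponents $\{0,1,2\}$, $\{0,1,4\}$ and
$\{1,2,4\}$, and they are proportional to $3,1,1$. So $V^{(2)}$ is totally
nonnegative, and the bound $\pi/2$ in (ii) is attained. The coordinates of
$V^{(3)}$ at $\{0,1,2,3\}$ and $\{0,1,3,4\}$ have opposite signs, which
detects the nonreal zeros. We do not claim that the bound is attained for all
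$n$, $N$ and $m$.
\end{example}

\begin{lem}\label{lem:chain}
The space $V^{(m)}$ has dimension $N+m-1$, its elements have degree at most
$n+N+m-2$, and its Wronskian is a nonzero scalar multiple of $W^m$. If a
functional $F\mapsto\sum_{r<N}b_rF^{(r)}(\zeta)$ vanishes on $V$, then it
vanishes on $V^{(m)}$.
\end{lem}

\begin{proof}
On the diagonal $u=v$, the derivative $\partial_u^rG$ vanishes for
$r\leqslant N-2$ and equals $W$ for $r=N-1$. Hence
\[
F_j^{(r)}(u)=\int_0^u\partial_u^rG(u,v)\,v^j\,dv+\delta_{rN}\,W(u)\,u^j,
\qquad 0\leqslant r\leqslant N.
\]
Since $G(\cdot,v)\in V$ for each $v$, this proves the last assertion. It also
shows that $DF_j=Wu^j$, where $D$ is the monic differential operator of order
$N$ with kernel $V$, given by $DF=\Wr(f_1,\dots,f_N,F)/W$. Row operations
replace $\partial^{N+r}$ by $\partial^rD$ in the Wronski matrix and give
\[
\Wr(f_1,\dots,f_N,F_0,\dots,F_{m-2})=W\cdot\Wr(W,Wu,\dots,Wu^{m-2})
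=W^m\prod_{j=0}^{m-2}j!.
\]
In particular, these polynomials are linearly independent.

The Wronskian of $k$ polynomials of degrees $d_1,\dots,d_k$ has degree at
most $\sum d_i-\binom k2$, with equality if the degrees are distinct. So the
elements of $V$ have degree at most $n+N-1$. The relation
$\Wr(f_1,\dots,f_N,F_j)=W^2u^j$ forces $\deg F_j\geqslant n+N+j$. This degree
does not occur in $V$, and therefore equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asw}]
For (ii) we use sign variation, as Karp~\cite{k} did for $m=1$. For a real
vector $\xi$, let $\var(\xi)$ be the largest number of sign changes that can
be obtained by assigning signs to its zero entries. By a theorem of
Gantmacher and Krein~\cite{gk}, a nonzero real vector orthogonal to a totally
nonnegative space of dimension $k$ satisfies $\var(\xi)\geqslant k$.

Put $L=n+N+m-2$. Since $W(\zeta)=0$, there is a nonzero functional
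$\psi(F)=\sum_{r<N}b_rF^{(r)}(\zeta)$ vanishing on $V$. By
Lemma~\ref{lem:chain} it vanishes on $V^{(m)}$. We have
$\psi(u^l)=\zeta^lq(l)$ for a nonzero polynomial $q$ of degree at most $N-1$.
Factor $q=q_0q_1$, where $q_0$ is monic with real zeros and $q_1$ has no real
zeros. For real $\beta$ set
\[
\eta_l=\operatorname{Re}\big(e^{i\beta}\zeta^lq_1(l)\big),\qquad
\xi_l=q_0(l)\,\eta_l,\qquad l=0,\dots,L.
\]
The space $V^{(m)}$ has a real basis, and $\xi$ is orthogonal to it. For
almost all $\beta$ no $\eta_l$ is zero, and then $\xi\ne0$ because
$\deg q_0\leqslant L$. The sequence $q_0(0),\dots,q_0(L)$ has
$\var\leqslant\deg q_0$, since the divided differences of $q_0$ of order
$\deg q_0+1$ vanish. Thus, for almost all $\beta$,
\begin{equation}\label{var}
N+m-1\leqslant\var(\xi)\leqslant\deg q_0+\var(\eta).
\end{equation}

Now average over $\beta\in[0,2\pi]$. The probability that $\eta_l$ and
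$\eta_{l+1}$ have different signs is $1/\pi$ times the angle between
$\zeta^lq_1(l)$ and $\zeta^{l+1}q_1(l+1)$. The factor $\zeta^l$ contributes
at most $L|\arg\zeta|$ to the sum of these angles. Each linear factor of
$q_1$ contributes less than $\pi$. So \eqref{var} gives
\[
N+m-1\leqslant\deg q_0+\deg q_1+\frac{L\,|\arg\zeta|}{\pi}
\leqslant N-1+\frac{L\,|\arg\zeta|}{\pi},
\]
which is (ii).

If all $V^{(m)}$ are totally nonnegative, then letting $m\to\infty$ in (ii)
shows that every nonzero root of $W$ is real and negative. Conversely,
suppose that $W$ has only real nonpositive zeros. By Lemma~\ref{lem:chain}
the same is true of the Wronskian of each $V^{(m)}$, and
Corollary~\ref{cor:kp} shows that $V^{(m)}$ is totally nonnegative.
\end{proof}

\end{document}
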